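# Supersymmetric String Theory Duals of Anisotropic Lifshitz-like Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two supersymmetric Lifshitz-like solutions of type IIB supergravity in which one spatial direction scales differently from the other three field theory directions. Both are explicit and need no smeared source terms. The first carries D3 and D7 charge together with three-form flux, exists on every simply connected Sasaki–Einstein five-manifold $X_5$, and has exponent $z=(3+2\sqrt6)/5$. We prove that a supersymmetric RG flow connects it to $AdS_5\times X_5$. For $X_5=S^5$, we show that the modes which destabilize the known $z=3/2$ solution have non-negative energy along this flow. The second solution lives on $S^5$ and has $z=(9+\sqrt{241})/20$. All of its fields, including the dilaton, are exactly scale invariant.

## 1 Introduction

Field theories that scale anisotropically are described holographically by deformations of anti-de Sitter space [1]. When the anisotropy singles out one spatial direction $w$ of a four-dimensional theory, the relevant metric is

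$$ds_5^2=r^2(-dt^2+dx^2+dy^2)+r^{2\nu}dw^2+\frac{dr^2}{k^2r^2},\qquad \nu=\frac1z, \tag{1.1}$$

with the isometry

$$(t,x,y,w,r)\to(\lambda t,\lambda x,\lambda y,\lambda^{\nu}w,r/\lambda). \tag{1.2}$$

Azeyanagi, Li and Takayanagi [2] embedded (1.1) in type IIB supergravity with $z=3/2$, using an axion linear in $w$, and found an RG flow from $AdS_5\times X_5$ to this geometry. Their solution has two drawbacks. Its dilaton runs, so (1.2) does not preserve all the fields. It also breaks supersymmetry, and for $X_5=S^5$ the scalars in the $\mathbf{20'}$ of $SO(6)$ are unstable. They asked for solutions free of these drawbacks and suggested that three-form flux could help.

The flow of [2] was later heated up to model an anisotropic plasma [3], and its instability was shown to produce a new non-supersymmetric phase [4]. Whether the solution is stable for other $X_5$ was left open in [5]. Supersymmetric Lifshitz solutions are known when time is the distinguished direction, most prominently with $z=2$ [6, 7]; see also [8]. For spatial anisotropy, the supersymmetric examples that we know of are the D3-D5 backgrounds of [9], which have a running dilaton and require smeared D5-brane sources in the field equations.

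In this paper we obtain the following results.

1. On every simply connected Sasaki–Einstein $X_5$ there is a D3-D7 scaling solution with two supercharges and $z=(3+2\sqrt6)/5\simeq1.580$. It is the IR limit of a supersymmetric flow from $AdS_5\times X_5$. For $X_5=S^5$, the $\mathbf{20'}$ modes have non-negative energy on this flow at every momentum.
2. On $S^5$ there is a solution with two supercharges and $z=(9+\sqrt{241})/20\simeq1.226$ in which every ten-dimensional field is invariant under (1.2).

To our knowledge these are the first supersymmetric solutions of the source-free type IIB equations with the symmetries of (1.1) and $1<z<\infty$.

Two ideas come from earlier work. A position-dependent coupling can be made supersymmetric by adding a gaugino mass, as in Janus configurations [10, 11]. A global symmetry of the bulk can be used to break translations while keeping the metric homogeneous, and this can be done supersymmetrically [12].

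Section 2 sets up the first-order equations and solves them for the D3-D7 fixed point. Section 3 establishes the RG flow. Section 4 gives the non-dilatonic solution, section 5 studies perturbations, and section 6 concludes. Appendix A proves that the first-order equations imply the field equations and supersymmetry.

## 2 Supersymmetric D3-D7 Scaling Solutions

### 2.1 Five-dimensional Supergravity

We use five-dimensional $\mathcal N=2$ gauged supergravity [13] with three abelian gauge fields $\mathcal A^I$ and scalars $X^I$ obeying $X^1X^2X^3=1$. We set $G_{IJ}=\delta_{IJ}/(X^I)^2$. There are also $n_H$ hypermultiplets, described by a matrix $\mathcal V\in U(n_H,2)$ modulo right multiplication by $U(n_H)\times U(2)$.

The gauging is specified by real diagonal matrices $T_I$. In $(n_H,2)$ block form we write

$$\mathcal V^{-1}(d-i\mathcal A^IT_I)\mathcal V=\begin{pmatrix}*&v^\dagger\\ v&-\frac i2Q\cdot\sigma+*\end{pmatrix},\qquad 
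\mathcal V^{-1}T_I\mathcal V=\begin{pmatrix}*&-K_I^\dagger\\ K_I&\frac12P_I\cdot\sigma+*\end{pmatrix}. \tag{2.1}$$

Here $\sigma$ denotes the Pauli matrices, and $*$ in the lower right block is a multiple of the identity. With $K=X^IK_I$, $P=X^IP_I$ and $\mathcal F^I=d\mathcal A^I$, the bosonic Lagrangian is

$$\mathcal L=R-\tfrac12G_{IJ}\partial X^I\!\cdot\partial X^J-\tfrac14G_{IJ}\mathcal F^I_{\mu\nu}\mathcal F^{J\mu\nu}-2\,\mathrm{tr}\,v_\mu^\dagger v^\mu-V,$$

$$V=2\,\mathrm{tr}K^\dagger K+2G^{IJ}P_I\cdot P_J-2P\cdot P, \tag{2.2}$$

plus a Chern–Simons term proportional to $\mathcal A^1\wedge\mathcal F^2\wedge\mathcal F^3$. We need three gaugings:

$$\begin{aligned}
\text{(a)}\quad &n_H=1,& X^IT_I&=\mathrm{diag}(0;\,0,\,X^1+X^2+X^3),\\
\text{(b)}\quad &n_H=1,& X^IT_I&=\mathrm{diag}(0;\,2X^3,\,X^3-X^1-X^2),\\
\text{(c)}\quad &n_H=2,& X^IT_I&=\mathrm{diag}(0,\,X^1+X^2-X^3;\,0,\,X^1+X^2+X^3).
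\end{aligned} \tag{2.3}$$

We rely on two known consistent truncations. In both, solutions lift to solutions and Killing spinors lift to Killing spinors.

**Sasaki–Einstein manifolds.** On any simply connected Sasaki–Einstein $X_5$, type IIB supergravity truncates to model (a) with $X^I=1$ and $\mathcal A^I=\mathcal A$ [14, 15, 16].

**The five-sphere.** On $S^5$, type IIB supergravity truncates to maximal $SO(6)$ gauged supergravity [17]. The $\mathbb Z_2\times\mathbb Z_2$ invariant sector of that theory has the vector multiplets above and four hypermultiplets [18]. Three of these are dual to $(\mathrm{Tr}Z_i^2,\mathrm{Tr}\lambda_i\lambda_i)$, and the fourth to the coupling $\tau$ and $\mathrm{Tr}\lambda_4\lambda_4$. Keeping the fourth, the third, or both gives (a), (b) or (c). The matrices (2.3) encode the charges $(0,0,2)$, $(1,1,-1)$ and $(1,1,1)$ of $\mathrm{Tr}Z_3^2$, $\mathrm{Tr}\lambda_3\lambda_3$ and $\mathrm{Tr}\lambda_4\lambda_4$. Model (b) with $X^1=X^2$ and $\mathcal A^1=\mathcal A^2$ is the truncation that contains the Leigh–Strassler vacuum [19].

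### 2.2 First-order Equations

Our ansatz is

$$ds_5^2=e^{2A}(-dt^2+dx^2+dy^2)+e^{2B}dw^2+d\rho^2,\qquad \mathcal A^I=a^Ie^{B}dw,\qquad \mathcal V=e^{-iwT_w}\mathcal V_0 . \tag{2.4}$$

The functions $A,B,a^I,X^I$ and the real matrix $\mathcal V_0$ depend only on $\rho$. The constant real matrix $T_w$ commutes with the $T_I$, and $iT_w\in\mathfrak u(n_H,2)$.

We use frame components and write $f^I=\mathcal F^I_{\rho w}=a^{I\prime}+B'a^I$. Reality of $\mathcal V_0$ has three consequences:

- $v_\rho$ and $K_I$ are real, and $v_w=-iK_w$ with $K_w$ real.
- $P_I$ and $Q_w$ have only the components 1 and 3, while $Q_\rho$ has only the component 2.
- $K_w$ and $Q_w$ are the blocks of $\mathcal V_0^{-1}(e^{-B}T_w+a^IT_I)\mathcal V_0$, read off as in the second formula of (2.1).

Multiplying $\mathcal V_0$ on the right by $SO(2)$ rotates the components 1 and 3 into each other. We fix this freedom by maximizing $P^1-Q_w^3$, so that

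$$P^3+Q_w^1=0,\qquad P^1-Q_w^3>0. \tag{2.5}$$

In this frame, consider the system

$$\begin{gathered}
A'=\tfrac13P^1,\qquad B'=A'-Q_w^3,\qquad v_\rho=\sigma_3K_w-\sigma_1K,\\
G_{IJ}f^J=2P_I^3,\qquad X^{I\prime}=-2G^{IJ}P^1_J+\tfrac23P^1X^I .
\end{gathered} \tag{2.6}$$

Appendix A shows that every solution of (2.5) and (2.6) satisfies all the field equations and preserves the two supercharges of three-dimensional $\mathcal N=1$ supersymmetry. It also derives the identities

$$Q_\rho^2=-P^3,\qquad 2\,\mathrm{tr}\,K^T\sigma_1\sigma_3K_w=P^1Q_w^3-P^3Q_w^1. \tag{2.7}$$

The second identity holds without using (2.5) or (2.6).

### 2.3 D3-D7 Ansatz

Take model (a) with $X^I=1$ and $a^I=a$. Its scalars are the dilaton $\phi$, the axion $\chi$, and a charged field with modulus $\zeta$ and phase $\theta$. With $s=\sinh\zeta$, $c=\cosh\zeta$ and $\Theta=d\theta-3\mathcal A-\frac12e^\phi d\chi$, the Lagrangian (2.2) becomes

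$$\mathcal L=R-\tfrac34\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-2(\partial\zeta)^2-\tfrac12c^2\left[(\partial\phi)^2+e^{2\phi}(\partial\chi)^2\right]-2s^2c^2\Theta^2-6c^2(s^2-2). \tag{2.8}$$

We set $\chi=\beta w$ with $\beta>0$, and $\theta=0$. In the notation of (2.4) this is

$$T_w=\frac\beta2\begin{pmatrix}-1&-1&0\\1&1&0\\0&0&0\end{pmatrix},\qquad \mathcal V_0=e^{\phi b_1/2}e^{\zeta b_2},$$

where $b_j$ is the symmetric matrix with unit entries at $(0,j)$ and $(j,0)$. Define

$$m=\tfrac12\beta e^{\phi-B},\qquad n=m+3a .$$

Matrix multiplication gives

$$\begin{gathered}
K=\begin{pmatrix}0\\3sc\end{pmatrix},\qquad K_w=\begin{pmatrix}cm\\ scn\end{pmatrix},\qquad v_\rho=\begin{pmatrix}c\phi'/2\\ \zeta'\end{pmatrix},\\
(P^1,P^3)=(0,-3c^2),\qquad (Q_w^1,Q_w^3)=(2sm,\,2m-c^2n),\qquad Q_\rho^2=-s\phi' .
\end{gathered} \tag{2.9}$$

To reach the frame (2.5), we take the new 1 and 3 axes along $(\sin\vartheta,-\cos\vartheta)$ and $(\cos\vartheta,\sin\vartheta)$. This changes $Q_\rho^2$ to $-s\phi'-\vartheta'$. The frame condition reads

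$$(3c^2-2sm)\sin\vartheta=(c^2n-2m)\cos\vartheta , \tag{2.10}$$

and the inequality in (2.5) holds if $3c^2>2sm$ and $\cos\vartheta>0$. The equations (2.6) become

$$\begin{aligned}
A'&=c^2\cos\vartheta, & B'&=A'-2sm\cos\vartheta+(c^2n-2m)\sin\vartheta,\\
a'+B'a&=-2c^2\sin\vartheta, & \phi'&=2(m-3s)\sin\vartheta+2sn\cos\vartheta,\\
s'&=c^2\left[(m-3s)\cos\vartheta-sn\sin\vartheta\right].
\end{aligned} \tag{2.11}$$

Together with $m'=m(\phi'-B')$, they form a closed system for $(s,m,a)$. If $s$ vanished identically, the last equation would force $\beta=0$. Supersymmetry therefore requires the charged field, which is absent in [2].

The system has a conserved charge. From (2.11) and (2.10),

$$(3a-2s)'+(2A'+B')(3a-2s)=2(c^2n-2m)\cos\vartheta-2(3c^2-2sm)\sin\vartheta=0 .$$

Hence $e^{2A+B}(3a-2s)$ is constant, and we may restrict to the invariant surface

$$a=\tfrac23s,\qquad n=m+2s. \tag{2.12}$$

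On this surface put $u=-\tan\vartheta$, and define

$$\mu=\frac{2s+3u}{1-s^2+2su},\qquad \kappa=2s-(1-s^2)u,\qquad E=\mu\kappa. \tag{2.13}$$

Then (2.10) is equivalent to $m=c^2\mu$. Moreover

$$3-2s\mu=\frac{3-7s^2}{1-s^2+2su}. \tag{2.14}$$

So for $s,u\ge0$ and $s^2<3/7$, the inequality in (2.5) holds and $(s,u)$ are good coordinates on the surface.

Let a dot denote $d/dA$. The equations for $B$ and $\phi$ reduce to

$$\dot B=1-2su-E,\qquad \dot\phi=\frac{2E}{1+s^2}. \tag{2.15}$$

The equation for $a$ gives $\dot s=3u-s\dot B$, and the first identity in (2.7) gives $\dot\vartheta=3u-s\dot\phi$. We are left with the planar system

$$\dot s=3u-s(1-2su-E),\qquad \dot u=(1+u^2)\left(\frac{2sE}{1+s^2}-3u\right). \tag{2.16}$$

### 2.4 The Scaling Solution

We now find all fixed points of (2.16) with $s,u\ge0$ and $s^2<3/7$. The only one with $s=0$ is the origin, which is $AdS_5$ of unit radius.

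For $s>0$, put $\nu=3u/s$. The fixed point conditions say that $\dot B=\dot\phi=\nu$. Eliminating $E$ between the two equations (2.15) gives

$$7\nu s^2=6-9\nu , \tag{2.17}$$

so $0<\nu<2/3$. It follows that

$$E=\tfrac17(3-\nu),\qquad \kappa=\tfrac{16}{21}s(3-\nu),\qquad \mu=\frac{3}{16s}.$$

Comparing the last expression with (2.13) gives $7s^2(5+2\nu)=3$. With (2.17), this is

$$3\nu^2+6\nu-5=0 .$$

There is thus exactly one non-trivial fixed point:

$$\nu=\frac{2\sqrt6-3}{3},\qquad z=\frac{3+2\sqrt6}{5},\qquad s_*^2=\frac{12\sqrt6-27}{35}\simeq0.068,\qquad u_*=\frac{\nu s_*}{3}. \tag{2.18}$$

With $r=e^A$ and $k=A'$, the metric is (1.1), and

$$k^2=\frac{12(8\sqrt6-3)}{175},\qquad \chi=\beta w,\qquad e^{\phi}=\frac{3(1+s_*^2)}{8\beta s_*}\,r^{\nu},\qquad \mathcal A=\frac{2s_*}{3}\,r^\nu dw . \tag{2.19}$$

### 2.5 Ten-dimensional Form

Write the Sasaki–Einstein metric as $ds^2_{KE}+\eta^2$, with $d\eta=2J$ and $d\Omega=3i\eta\wedge\Omega$. In the conventions of [15], any solution of (2.8) lifts to the Einstein frame background

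$$\begin{aligned}
ds_{10}^2&=c\,ds_5^2+c^{-1}ds_{KE}^2+c\,(\eta+\mathcal A)^2,\qquad \tau=\chi+ie^{-\phi},\\
B_2&=\xi\,\Omega+\text{c.c.},\qquad C_2=\tau\xi\,\Omega+\text{c.c.},\qquad \xi=\frac{s}{2c}\,e^{\phi/2+i\theta},\\
F_5&=(1+*)\left[\left(\Big(2-\frac{3s^2}{c^2}\Big)J\wedge J-\mathcal F\wedge J\right)\wedge(\eta+\mathcal A)-\frac{s^2}{c^2}\,\Theta\wedge J\wedge J\right].
\end{aligned} \tag{2.20}$$

As in [2], the five-form carries D3 charge and $F_1=\beta\,dw$ carries a uniform D7 charge density. The new ingredients are the three-form flux, a squashing of $X_5$, and a fibration of the Reeb direction over $w$.

The ten-dimensional metric of the scaling solution is invariant under (1.2). The remaining fields are invariant up to the $SL(2,\mathbb R)$ transformation $\tau\to\lambda^\nu\tau$.

## 3 RG Flow from $AdS_5\times X_5$

### 3.1 Existence of the Interpolating Solution

We show that (2.16) has an orbit running from $(s_*,u_*)$ at $A=-\infty$ to the origin at $A=+\infty$. The argument is of the standard type for cooperative systems [20].

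Consider the triangle $\mathcal T=\{0<u<s<s_*\}$. We first claim that

$$\frac{\partial\dot s}{\partial u}>0,\qquad \frac{\partial\dot u}{\partial s}>0\qquad\text{in }\mathcal T. \tag{3.1}$$

In $\mathcal T$ both $\mu$ and $\kappa$ are positive, and $\partial_u\mu=(3-7s^2)/(1-s^2+2su)^2>0$. Hence $\partial_uE\ge-\mu$, and by (2.14)

$$\partial_u\dot s=3+2s^2+s\,\partial_uE\ge3-s\mu>0 .$$

For the second inequality, note that $s/(1+s^2)$, $\mu$ and $\kappa$ are all positive and increasing in $s$. For $\mu$ this holds because its denominator decreases with $s$ when $s>u$. Their product is therefore increasing in $s$, which proves (3.1).

At the scaling point, $s\,\partial_sE=(55\sqrt6-78)/84$ and $s\,\partial_uE=19s_*^2/8$. The Jacobian of (2.16) is

$$\begin{pmatrix}\dfrac{18-7\sqrt6}{12}&\dfrac{12\sqrt6-3}{8}\\[2mm] \dfrac{12\sqrt6-13}{9}&-\dfrac{30+\sqrt6}{12}\end{pmatrix},\qquad \det=4\sqrt6-16<0 . \tag{3.2}$$

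The point is a saddle. Since the off-diagonal entries are positive, the two components of the unstable eigenvector have the same sign. One branch of the unstable manifold therefore enters $\mathcal T$ with $\dot s<0$ and $\dot u<0$. We follow this branch.

The velocity $(\dot s,\dot u)$ obeys the linearization of (2.16) along the orbit. By (3.1), this linear system has positive off-diagonal coefficients. Both components of the velocity thus stay negative as long as the orbit is in $\mathcal T$.

The orbit cannot leave $\mathcal T$:

- It does not return to $s=s_*$, because $s$ decreases.
- It cannot reach $u=0$ with $s>0$, because $\dot u>0$ there.
- It cannot reach $u=s>0$, because $\dot s=s(2+2su+E)>0$ there.
- It cannot reach the origin at finite $A$, because the origin is a fixed point.

So $s$ and $u$ decrease for all $A$ and converge to a fixed point with $s<s_*$. By section 2.4, this is the origin. Since $A'=c^2/\sqrt{1+u^2}$ is bounded above and bounded away from zero, $\rho$ ranges over the whole real line.

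### 3.2 Asymptotics and Holographic Interpretation

As $A\to-\infty$, the orbit approaches the saddle exponentially. The solution therefore tends to (2.19), up to constant rescalings of the coordinates.

Near the origin, (2.16) reads $\dot s=3u-s$ and $\dot u=-3u$ up to cubic terms. Hence $s=O(e^{-A})$ and $u=O(Ae^{-3A})$. The quantities $\dot B-1$, $\dot\phi$ and $A'-1$ are then $O(e^{-2A})$. The metric approaches $AdS_5$, and $\phi$ approaches a constant $\phi_\infty$.

Normalize $w$ so that $B-A\to0$. From $m=2s+O(Ae^{-3A})$ and (2.12), we obtain

$$s\simeq\tfrac14\beta e^{\phi_\infty}e^{-A},\qquad \mathcal A\to\tfrac16\beta e^{\phi_\infty}dw . \tag{3.3}$$

Shifts of $A$ and $\phi$ give all values of $\beta>0$ and $\phi_\infty$.

The field $\zeta$ is dual to the gaugino bilinear, of dimension three, and the falloff in (3.3) is that of a source. The flow is thus driven by the linear theta angle of [2], accompanied by a gaugino mass and a constant R-symmetry gauge field. Supersymmetry fixes both additions in terms of $\beta e^{\phi_\infty}$.

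Because $E>0$ along the orbit, the dilaton increases toward the UV. The string coupling never exceeds $e^{\phi_\infty}$, which can be taken as small as we like.

## 4 Non-dilatonic Scaling Solution

We now solve (2.6) in model (b) with $T_w=0$ and all scalars constant. Define positive numbers $b,h,\ell$ by

$$30b^4+11b^2=1,\qquad h^2=8+15b^2,\qquad \tfrac{25}{4}h\ell^3=1, \tag{4.1}$$

so that $b^2\simeq0.0754$ and $h\simeq3.022$. The solution has the metric (1.1), the gauge fields $\mathcal A^I=a^Ir^\nu dw$, and

$$\begin{gathered}
z=1+3b^2=\frac{9+\sqrt{241}}{20},\qquad k^2=\tfrac{20}{3}z\ell^2,\\
X^I=\ell\left(\tfrac52,\tfrac52,h\right),\qquad a^I=b\,(X^1,X^2,-2X^3).
\end{gathered} \tag{4.2}$$

It remains to specify $\mathcal V_0$ and to check the equations.

### 4.1 The Hyperscalars

Adding multiples of the identity to $X^IT_I$ and $a^IT_I$ does not affect $K,P,K_w$ or $Q_w$. After such shifts, these two matrices are $\ell\,\mathrm{diag}(p_j)$ and $\ell\,\mathrm{diag}(q_j)$, with $j=0,1,2$ and

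$$(p_j)=(3-h,\;3+h,\;-2),\qquad (q_j)=\left(5b-\tfrac1b+2bh,\;\;5b-\tfrac1b-2bh,\;\;-\tfrac1b\right). \tag{4.3}$$

Using $b^{-2}=11+30b^2$ and the value of $h^2$, one finds

$$p_ip_j+q_iq_j=30b^2\qquad(i\ne j).$$

The three vectors $e_j=(\sqrt{30}\,b,\;p_j,\;-q_j)^T$ are therefore mutually orthogonal in the metric $\mathrm{diag}(1,-1,-1)$. The vector $e_0$ is timelike, since its squared norm is

$$2h\left[5(1-2b^2)-h(1+4b^2)\right]\simeq1.89 .$$

The other two are then spacelike. We take $\mathcal V_0^{-1}$ to be the matrix whose columns are the normalized $e_j$.

### 4.2 Verification

The matrices $\mathcal V_0^{-1}X^IT_I\mathcal V_0$ and $\mathcal V_0^{-1}a^IT_I\mathcal V_0$ have eigenvectors $e_j$, with eigenvalues $\ell p_j$ and $\ell q_j$. Their top rows must then be $\sqrt{30}\,b\ell\,(0,1,0)$ and $\sqrt{30}\,b\ell\,(0,0,-1)$. Thus

$$K=\sqrt{30}\,b\ell\begin{pmatrix}-1\\0\end{pmatrix},\qquad K_w=\sqrt{30}\,b\ell\begin{pmatrix}0\\1\end{pmatrix},\qquad K=\sigma_1\sigma_3K_w. \tag{4.4}$$

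The last relation is invariant under $SO(2)$ rotations of the frame. It says that $\sigma_3K_w-\sigma_1K=0$, as required for constant hyperscalars.

For two real matrices $S,T$ of the form (2.1) with vanishing $00$ entries,

$$P_S\cdot P_T=2\,\mathrm{tr}\,ST-\mathrm{tr}S\,\mathrm{tr}T+4K_S^TK_T .$$

From (4.3) and (4.1),

$$\sum p_j=4,\qquad \sum q_j=10b-\frac3b,\qquad \sum p_j^2=38+30b^2,\qquad \sum p_jq_j=20b-\frac6b .$$

These give

$$P\cdot P=60z\ell^2=9k^2,\qquad P\cdot Q_w=0 .$$

We can therefore rotate the frame so that $P^1=3k$ and $P^3=Q_w^1=0$. The second identity in (2.7), together with (4.4), gives $3kQ_w^3=60b^2\ell^2$. Equivalently,

$$Q_w^3=\frac{3b^2k}{z}=(1-\nu)k .$$

So (2.5) holds, and the first two equations in (2.6) give $A'=k$ and $B'=\nu k$.

The remaining two equations are

$$P_I^1=kG_{IJ}X^J,\qquad 2P_I^3=\nu kG_{IJ}a^J. \tag{4.5}$$

We test them on the vectors $X$, $a$ and $(1,-1,0)$. These form a $G$-orthogonal basis, with $G(X,X)=3$ and $G(a,a)=6b^2$.

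- On $(1,-1,0)$ both sides of each equation vanish, because $T_1=T_2$.
- On $X$ the equations say $P^1=3k$ and $P^3=0$.
- On $a$ they say $Q_w^1=0$ and $2(1-\nu)k=6b^2\nu k$. The latter is $z=1+3b^2$.

All of (2.6) is satisfied.

Every five-dimensional field of this solution is invariant under (1.2) and under translations of $w$. The uplift [17] is local and covariant in the five-dimensional fields, so the ten-dimensional solution has the same symmetries. In particular, its axio-dilaton is a smooth function on $S^5$ alone. A constant $SL(2,\mathbb R)$ transformation makes the string coupling uniformly small, and all scalar curvature invariants are independent of $r$ in both the Einstein and string frames.

## 5 Perturbative Analysis

The instability in [2] comes from the $\mathbf{20'}$ scalars, whose squared mass $-4$ lies below the bound $-11/3$ of that background. We now examine these fields on the flow of section 3 and on its IR limit, for $X_5=S^5$.

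The background preserves $SU(3)$, under which $\mathbf{20'}=\mathbf 8+\mathbf 6+\bar{\mathbf 6}$. It is enough to treat one component of each representation, along with the fields of the maximal theory that mix with it. We take perturbations of compact support, with arbitrary dependence on all five coordinates.

### 5.1 The Octet

The Cartan components of the octet belong to model (a), whose potential is

$$V=2c^4\sum_I(X^I)^2-2c^2\Big(\sum_IX^I\Big)^2 .$$

Put $X^I=e^{\pi_I}$ and $\mathcal A^I=\mathcal A+\alpha^I$, with $\sum\pi_I=\sum\alpha^I=0$. The background has $\mathcal F_{\rho w}^2=4c^4-4A'^2$ by (2.11). The quadratic Lagrangian is then

$$\sum_I\left[-\tfrac12(\partial\pi_I)^2-\tfrac14(d\alpha^I-2\pi_I\mathcal F)^2-\tfrac12M^2\pi_I^2\right],\qquad M^2=8A'^2-12c^2, \tag{5.1}$$

plus a Chern–Simons term that does not contribute to the energy. As $\mathcal F$ is purely magnetic, the only term in the energy that can be negative is the one containing $M^2$.

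To control it, use the first line of (A.3) together with (2.6) and (2.7). This gives

$$3A''=-2K^TK+P^1Q_w^3+2(P^3)^2 .$$

Substituting $K^TK=9s^2c^2$ and $(P^3)^2=9c^4-9A'^2$, we get

$$A''+A'B'+5A'^2=6c^2. \tag{5.2}$$

An integration by parts now yields

$$\int d\rho\;e^{3A+B}\left(\pi_I'^2+M^2\pi_I^2\right)=\int d\rho\;e^{3A+B}\left(\pi_I'+2A'\pi_I\right)^2\ge0 . \tag{5.3}$$

The energy is therefore non-negative.

At the fixed point, (5.2) gives $M^2=-2(1+\nu)k^2$. This exceeds the bound $-\frac14(3+\nu)^2k^2$ by $\frac14(1-\nu)^2k^2$. The two scaling dimensions, $2$ and $1+\nu$, are real.

### 5.2 The Sextet

The component $\mathrm{Tr}Z_3^2$ of the sextet mixes with $\mathrm{Tr}\lambda_3\lambda_3$. Together they form the additional hypermultiplet of model (c), a complex doublet $Y$ that vanishes on the background.

Let $\Pi$ be the projector onto the additional timelike direction of $\mathbb C^{2,2}$. It commutes with $T_I$ and $T_w$, and it generates a phase rotation of $Y$ that preserves the background. So $Y$ decouples at linear order, and its quadratic action is a Hermitian form that is diagonal in the momentum $p_w$.

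At fixed $p_w$ this form is real, by the reflection symmetry described in Appendix A. It therefore suffices to take $Y$ to be a plane wave in $w$ times a real doublet depending on $\rho$. Such a configuration is again of the form (2.4), with $T_w$ replaced by $T_w+p_w\Pi$.

Appendix A shows that the reduced Lagrangian of any such configuration is a total derivative plus a quadratic form in the equations (2.6). On our background, all of these equations except the one for $Y$ are violated only at order $Y^2$. They do not contribute to the quadratic action. Up to a total derivative, the static energy density of $Y$ is thus

$$2e^{3A+B}\left|Y'+\mathcal Z(\rho,p_w)\,Y\right|^2 , \tag{5.4}$$

where $Y'+\mathcal ZY$ is the linearization of $v_\rho-\sigma_3K_w+\sigma_1K$.

Dependence on $t,x,y$ adds only the non-negative term $2e^{A+B}(|\partial_tY|^2+|\partial_xY|^2+|\partial_yY|^2)$. The sextet therefore has non-negative energy as well, and the instability of [2] is absent.

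## 6 Conclusions and Discussions

Adding a gaugino mass and an R-symmetry gauge field to the linear theta angle gives a supersymmetric flow from $AdS_5\times X_5$ to a Lifshitz-like fixed point. The exponent $z=(3+2\sqrt6)/5$ does not depend on the Sasaki–Einstein manifold. On $S^5$ we also found a supersymmetric fixed point with $z=(9+\sqrt{241})/20$ and no running dilaton.

Several questions remain open.

- **Stability beyond section 5.** The preserved supercharges square to translations along $\mathbb R^{1,2}$. The usual BPS argument then leads us to expect stability of both solutions against all perturbations with supersymmetric boundary conditions. We have proved positivity of the energy only for the modes of section 5, and have not analysed the full Kaluza–Klein tower.
- **Other flows and finite temperature.** We have not constructed a flow into the solution of section 4, or black branes in either background.
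- **The deep infrared.** We make no claim about extending either geometry through $r=0$. In the D3-D7 solution the string frame curvature grows without bound there, as it does in [2].

## Appendix A: Field Equations and Supersymmetry

### A.1 Field Equations

The ansatz (2.4) is invariant under $ISO(1,2)$, and under translations of $w$ combined with the global symmetry generated by $T_w$. It is also invariant under the reflection

$$w\to-w,\qquad \mathcal A^I\to-\mathcal A^I,\qquad \mathcal V\to\bar{\mathcal V},$$

which is a symmetry of the full action. Field equations that are odd under this reflection, or that carry a single $\mathbb R^{1,2}$ index, hold trivially. The others are the Euler–Lagrange equations and the zero energy constraint of

$$\begin{aligned}
L&=e^{3A+B}(\mathcal K-\mathcal U),\qquad \mathcal U=2\,\mathrm{tr}K_w^TK_w+V,\\
\mathcal K&=6A'^2+6A'B'-2\,\mathrm{tr}\,v_\rho^Tv_\rho-\tfrac12G_{IJ}\left(X^{I\prime}X^{J\prime}+f^If^J\right).
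\end{aligned} \tag{A.1}$$

The variables are $A$, $B$, $X^I$, $a^Ie^B$ and the real hyperscalars. We solve this system by the Hamilton–Jacobi method.

Two algebraic facts are needed. First, $X^IT_I$ commutes with $e^{-B}T_w+a^IT_I$. After conjugation by $\mathcal V_0$, the lower right block of their commutator is

$$K_wK^T-KK_w^T+\tfrac12\left(P^1Q_w^3-P^3Q_w^1\right)\sigma_1\sigma_3=0 .$$

Its off-diagonal entry is the second identity in (2.7). Second, under a variation $\mathcal V_0^{-1}\delta\mathcal V_0=\left(\begin{smallmatrix}0&U^T\\U&0\end{smallmatrix}\right)$ we have

$$\delta P^j=2\,\mathrm{tr}\,U^T\sigma_jK,\qquad \delta Q_w^j=2\,\mathrm{tr}\,U^T\sigma_jK_w,\qquad j=1,3 .$$

Now define, in the frame (2.5),

$$\mathcal W=2e^{3A+B}\left(P^1-Q_w^3\right). \tag{A.2}$$

Since (2.5) makes $\mathcal W$ stationary under frame rotations, we may differentiate it with the frame held fixed. Equating the canonical momenta of (A.1) to the derivatives of $\mathcal W$ gives precisely (2.6).

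On substituting (2.6), the terms in $\mathcal K$ become

$$\begin{aligned}
6A'^2+6A'B'&=\tfrac43(P^1)^2-2P^1Q_w^3,\\
2\,\mathrm{tr}\,v_\rho^Tv_\rho&=2\,\mathrm{tr}K^TK+2\,\mathrm{tr}K_w^TK_w-2\left(P^1Q_w^3-P^3Q_w^1\right),\\
\tfrac12G_{IJ}\left(X^{I\prime}X^{J\prime}+f^If^J\right)&=2G^{IJ}P_I\cdot P_J-\tfrac23(P^1)^2 .
\end{aligned}$$

Therefore

$$\mathcal K+\mathcal U=-2P^3\left(P^3+Q_w^1\right)=0 .$$

This is the Hamilton–Jacobi equation for $\mathcal W$. Equivalently, $L-\mathcal W'$ is the kinetic quadratic form evaluated on the differences between the two sides of (2.6). Every solution of (2.6) thus satisfies the field equations and the constraint.

It remains to derive the first identity in (2.7). Differentiating the blocks in (2.1) gives

$$\begin{aligned}
P^{1\prime}&=2\,\mathrm{tr}\,v_\rho^T\sigma_1K-Q_\rho^2P^3+X^{I\prime}P_I^1,\\
P^{3\prime}&=2\,\mathrm{tr}\,v_\rho^T\sigma_3K+Q_\rho^2P^1+X^{I\prime}P_I^3,\\
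Q_w^{1\prime}&=2\,\mathrm{tr}\,v_\rho^T\sigma_1K_w-Q_\rho^2Q_w^3+f^IP_I^1-B'Q_w^1 .
\end{aligned} \tag{A.3}$$

Add the last two lines and use (2.5) and (2.6). The trace terms cancel, and $X^{I\prime}P_I^3+f^IP_I^1=\frac23P^1P^3$. The result is

$$0=\left(P^3+Q_w^1\right)'=\left(Q_\rho^2+P^3\right)\left(P^1-Q_w^3\right).$$

The last factor is positive, so $Q_\rho^2=-P^3$.

### A.2 Killing Spinors

In our normalization, the Killing spinor equations [13] for the symplectic Majorana doublet $\epsilon$ are

$$\left[\nabla_\mu-\tfrac i2Q_\mu\cdot\sigma+\tfrac16\gamma_\mu P\cdot\sigma+\tfrac i{24}\left(\gamma_\mu{}^{\alpha\beta}-4\delta_\mu^\alpha\gamma^\beta\right)G_{IJ}X^I\mathcal F^J_{\alpha\beta}\right]\epsilon=0, \tag{A.4}$$

$$\delta X^I\left[G_{IJ}\left(\gamma^\mu\partial_\mu X^J-\tfrac i2\gamma^{\mu\nu}\mathcal F^J_{\mu\nu}\right)-2P_I\cdot\sigma\right]\epsilon=0, \tag{A.5}$$

$$\left(\gamma^\mu v_\mu^\dagger-K^\dagger\right)\epsilon=0,\qquad \left(\gamma^\mu v_\mu^T+K^T\right)\sigma_2\,\epsilon=0. \tag{A.6}$$

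Here $\delta X^I$ is any vector tangent to $X^1X^2X^3=1$.

Take $\epsilon=e^{A/2}\epsilon_0$, with $\epsilon_0$ constant and

$$\gamma_\rho\epsilon_0=-\sigma_1\epsilon_0,\qquad \gamma_w\epsilon_0=\sigma_2\epsilon_0 .$$

These two projections commute and respect the reality condition, so they leave two of the eight supercharges. They imply $i\gamma_{\rho w}\epsilon=-\sigma_3\epsilon$.

Write $H=G_{IJ}X^If^J$, which equals $2P^3$ by (2.6). Up to invertible factors, the three kinds of component of (A.4) are

$$\begin{aligned}
t,x,y:&\quad\left[\left(\tfrac13P^1-A'\right)\sigma_1+\tfrac16\left(2P^3-H\right)\sigma_3\right]\epsilon=0,\\
w:&\quad\left[\left(A'-B'-Q_w^3\right)\sigma_1+\left(Q_w^1+\tfrac12H\right)\sigma_3\right]\epsilon=0,\\
\rho:&\quad\left(Q_\rho^2+\tfrac12H\right)\sigma_2\,\epsilon=0,
\end{aligned}$$

where the first line has been used to simplify the other two. All three hold by (2.5)–(2.7).

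Equation (A.5) becomes

$$\delta X^I\left[-\left(G_{IJ}X^{J\prime}+2P_I^1\right)\sigma_1+\left(G_{IJ}f^J-2P_I^3\right)\sigma_3\right]\epsilon=0 ,$$

which holds by (2.6) because $G_{IJ}\delta X^IX^J=0$. Finally, both equations in (A.6) are satisfied when $v_\rho=\sigma_3K_w-\sigma_1K$. This completes the proof.
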